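\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\env}{\mathcal{U}}

\begin{document}

\title[The multiplicity-free criterion]{A short proof of the
multiplicity-free criterion for string cone inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Koshevoy and Schumann's criterion for the non-redundancy of string
cone inequalities by one computation with $\mathfrak{sl}_2$. No cluster
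theory is used. The proof also covers cases that the original reduction to
cluster coordinates misses.
\end{abstract}

\keywords{String Cones; Trails; Demazure Modules; Newton Polytopes}

\maketitle

\section*{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra of type $A$, $D$ or $E$,
with simple roots indexed by $I$. A reduced word $\ii$ for the longest element
of the Weyl group, of length $N$, gives a parametrization of the canonical
basis by the lattice points of the string cone
$\mathcal C_{\ii}\subset\RR^N$ (\cite{Lit,BZ}). Genz, Koshevoy and Schumann
\cite{GKS} describe this cone by Laurent polynomials $\varsigma_{\ii,i}$,
$i\in I$: each monomial $x^d$ contributes an inequality
$\langle d,t\rangle\ge0$. Our subject is the main theorem of Koshevoy and
Schumann \cite{KS}, which tells us when none of these can be dropped.

\begin{introtheorem}[Theorem \ref{main}]
Suppose that every exponent in $\varsigma_{\ii,i}$ is $-1$, $0$ or $1$. Then
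no inequality contributed by $\varsigma_{\ii,i}$ follows from the other
inequalities contributed by the $\varsigma_{\ii,j}$, $j\in I$. In particular,
if the hypothesis holds for all $i$, the whole system is non-redundant.
\end{introtheorem}

The idea is as follows. By homogeneity, a redundant exponent vector is an
average of other exponent vectors of the same polynomial. At the first
coordinate where those vectors disagree, one has the entry $1$ and another has
the entry $-1$. Lemma \ref{key} shows that no such pair exists. To prove the
lemma we write $\varsigma_{\ii,i}$ as a matrix coefficient and use the copy of
$\mathfrak{sl}_2$ attached to that coordinate. Only the definition of
$\varsigma_{\ii,i}$ and textbook Lie theory are needed.

The only earlier general argument we know is that of \cite{KS}; type $A$ was
settled before in \cite{CKLP}. That argument uses the cluster structure of a
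reduced double Bruhat cell, the identification in \cite{GKS} of
$\varsigma_{\ii,i}$ with a summand $W_i$ of the potential of \cite{GHKK}, and
the separation formula of \cite{FZ}. (See \cite{LS} for a later approach to
$W_i$ through Jacobian algebras.) It proves non-redundancy when the exponents
are bounded by $1$ \emph{in cluster coordinates}, and then asserts that this
is equivalent to the hypothesis above. We give a word of type $D_4$ for which
the equivalence fails. Thus the proof below also closes a gap. All our
references to \cite{KS} are to its arXiv version.

The tools we use are known. The matrix coefficient and its expansion in
$\ii$-trails are due to Berenstein and Zelevinsky \cite{BZ}. It is a summand
of the decoration function of \cite{BK}, and is studied as such in
\cite{KKN}. Joseph \cite{Jos} investigated trails by means of Demazure modules
and $\mathfrak{sl}_2$. We reprove the little we need from these sources. What
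we believe to be new is Lemma \ref{key}, its application, and the example.

The first section fixes notation, and the second states the results. In
Section \ref{modules} we realize $\varsigma_{\ii,i}$ in a fundamental module.
Section \ref{proofs} contains the proof of the theorem. The last section,
which the proof does not use, treats cluster coordinates.

\section{Background}

\subsection{Notation}
We write $e_j,h_j,f_j$ $(j\in I)$ for the Chevalley generators of
$\mathfrak g$, and $\alpha_j$, $\omega_j$, $s_j$ for the simple roots,
fundamental weights and simple reflections. The $e_j$ generate the nilradical
$\mathfrak n$ of a Borel subalgebra $\mathfrak b$. Enveloping algebras are
denoted by $\env(\cdot)$. Let $G$ be the simply connected group of
$\mathfrak g$, let $U=\exp\mathfrak n$, and let $\varphi_j:SL_2\to G$ be the
homomorphism belonging to $\alpha_j$. For $t\in\CC^*$ put
\[
\bar s_j=\varphi_j\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
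g_j(t)=\varphi_j\begin{pmatrix}t&0\\1&t^{-1}\end{pmatrix}.
\]
Multiplying $2\times2$ matrices gives
\begin{equation}\label{twoforms}
g_j(t)=\exp(te_j)\,\bar s_j\exp(t^{-1}e_j)=\exp(t^{-1}f_j)\,t^{h_j}.
\end{equation}

\subsection{Reduced words}
Let $R(w_0)$ be the set of reduced words $\ii=(i_1,\dots,i_N)$ for the longest
element $w_0$. Each $i\in I$ is the last letter of such a word. Any two of
them are connected by $2$-term moves $(j,l)\to(l,j)$, where
$\alpha_j(h_l)=0$, and $3$-term moves $(j,l,j)\to(l,j,l)$, where
$\alpha_j(h_l)=-1$. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$
are positive.

The $\bar s_j$ satisfy the braid relations, and so define a lift $\bar w$ of
each element $w$ of the Weyl group. Recall that
\begin{equation}\label{bruhat}
U\bar s_jU\bar wU=U\bar s_j\bar wU\qquad\text{if }\ell(s_jw)>\ell(w).
\end{equation}

\subsection{Tropicalization}
The tropicalization of a subtraction-free rational function is obtained by
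replacing $(+,\times,\div)$ with $(\min,+,-)$. If the function is a Laurent
polynomial, the result is $t\mapsto\min_d\langle d,t\rangle$, where $d$ runs
over its exponent vectors. This holds because Newton polytopes add under
multiplication.

\section{String cones}

\subsection{The inequalities}
To a move from $\ii$ to $\jj$ one attaches a birational change of variables
$x\mapsto x'$ on $(\CC^*)^N$. A $2$-term move exchanges the two affected
coordinates. A $3$-term move replaces the three affected coordinates
$(\xi,\eta,\zeta)$ with
\[
(\xi',\eta',\zeta')=
\Bigl(\frac{\eta\zeta}{\xi\zeta+\eta},\ \xi\zeta,\ \xi+\frac\eta\zeta\Bigr).
\]

\begin{definition}[{\cite[Section 3.2]{GKS}}]\label{defsigma}
For $i\in I$, the rational functions $\varsigma_{\ii,i}$, $\ii\in R(w_0)$, are
determined by two rules:
\begin{enumerate}
\item $\varsigma_{\ii,i}(x)=x_N$ when $\ii$ ends with $i$;
\item $\varsigma_{\ii,i}(x)=\varsigma_{\jj,i}(x')$ for every move from $\ii$
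to $\jj$.
\end{enumerate}
\end{definition}

These functions are subtraction-free, and Proposition \ref{coefficient} will
show again that they are Laurent polynomials. Fix $\ii$, and let
$E_i\subset\ZZ^N$ be the set of exponent vectors of $\varsigma_{\ii,i}$. All
the tropicalizations are non-negative at $t$ precisely when
\begin{equation}\label{system}
\langle d,t\rangle\ge0\qquad\text{for all }d\in E:=\bigcup_{j\in I}E_j.
\end{equation}
By \cite[Proposition 3.5]{GKS}, the cone defined by \eqref{system} is
$\mathcal C_{\ii}$. This fact explains the interest of the system, but it
plays no part in our proofs.

\subsection{The criterion}
We call $d\in E$ \emph{redundant} if its inequality follows from the others in
\eqref{system}. By Farkas' lemma, this means that
\begin{equation}\label{relation}
d=\sum_{d'\in S}\rho_{d'}\,d'\qquad
\text{for some }S\subset E\setminus\{d\}\text{ and }\rho_{d'}>0.
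\end{equation}
The polynomial $\varsigma_{\ii,i}$ is \emph{multiplicity-free} if
$E_i\subset\{-1,0,1\}^N$. The next two statements contain Proposition 3 and
Theorems 1 and 2 of \cite{KS}. We prove them in Section \ref{proofs}.

\begin{proposition}\label{convex}
The sets $E_j$ are pairwise disjoint. If $d\in E_i$ satisfies
\eqref{relation}, then $S\subset E_i$ and $\sum_{d'\in S}\rho_{d'}=1$.
\end{proposition}

\begin{theorem}\label{main}
If $\varsigma_{\ii,i}$ is multiplicity-free, then no element of $E_i$ is
redundant.
\end{theorem}

\section{String cones and fundamental modules}\label{modules}

Fix $i\in I$. Let $V$ be the simple $\mathfrak g$-module of lowest weight
$-\omega_i$, and let $v_0\ne0$ be a vector of the highest weight
$\lambda=-w_0\omega_i$. Put $v_k=\bar s_{i_k}\cdots\bar s_{i_1}v_0$. Since
$\beta_k$ is positive, $v_{k-1}$ and $v_k$ are highest and lowest weight
vectors of one simple $\varphi_{i_k}(SL_2)$-module:
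\begin{equation}\label{string}
e_{i_k}v_{k-1}=0,\qquad \CC[f_{i_k}]\,v_{k-1}=\CC[e_{i_k}]\,v_k.
\end{equation}
The vector $v_N$ does not depend on $\ii$. The weight spaces of weights
$-\omega_i$ and $-\omega_i+\alpha_i$ are spanned by $v_N$ and $e_iv_N$. Let
$V'$ be the sum of all other weight spaces. It is stable under $\mathfrak b$.
It is also stable under $f_i$, as $-\omega_i+2\alpha_i$ is not a weight of
$V$.

\subsection{A matrix coefficient}
The following is a form of a computation in \cite{BZ}.

\begin{proposition}\label{coefficient}
We have
\[
g_{i_N}(x_N)\cdots g_{i_1}(x_1)\,v_0\equiv
v_N+\varsigma_{\ii,i}(x)\,e_iv_N\pmod{V'}.
\]
\end{proposition}

\begin{proof}
By \eqref{twoforms} and \eqref{bruhat},
$g_{i_k}(x_k)\cdots g_{i_1}(x_1)v_0\in Uv_k$ for all $k$. So the left side is
congruent to $v_N+P_{\ii}(x)e_iv_N$ for some Laurent polynomial $P_{\ii}$. We
check that $P_{\ii}$ obeys the rules of Definition \ref{defsigma}.

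If $i_N=i$, then $v_{N-1}=e_iv_N$ and $Uv_{N-1}\subset v_{N-1}+V'$. The
operator $g_i(x_N)$ preserves $V'$ and sends $v_{N-1}$ to $x_Nv_{N-1}+v_N$.
Hence $P_{\ii}=x_N$.

A move leaves the product $g_{i_N}(x_N)\cdots g_{i_1}(x_1)$ unchanged. For a
$2$-term move the two factors commute. For a $3$-term move we compute in
$SL_3$:
\[
g_j(\zeta)g_l(\eta)g_j(\xi)=
\begin{pmatrix}
\xi\zeta&0&0\\ \xi+\eta/\zeta&\eta/(\xi\zeta)&0\\ 1&1/\xi&1/\eta
\end{pmatrix}
=g_l(\zeta')g_j(\eta')g_l(\xi').\qedhere
\]
\end{proof}

For $c\in\ZZ_{\ge0}^N$ put
\[
u_k(c)=f_{i_k}^{c_k}\cdots f_{i_1}^{c_1}v_0,\qquad
\gamma_k=\lambda-\sum_{l\le k}c_l\alpha_{i_l},\qquad
d_k(c)=\gamma_{k-1}(h_{i_k})-c_k.
\]
Thus $u_k(c)$ has weight $\gamma_k$. The map $c\mapsto d(c)$ is triangular:
\begin{equation}\label{triangular}
d_1(c),\dots,d_k(c)\quad\text{determine}\quad c_1,\dots,c_k.
\end{equation}

\begin{corollary}\label{exponents}
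The set $E_i$ consists of the $d(c)$ for which $u_N(c)$ is a non-zero multiple
of $e_iv_N$. If $d(c)\notin E_i\cup\{0\}$, then $u_N(c)\in V'$.
\end{corollary}

\begin{proof}
By the last expression in \eqref{twoforms}, the left side of Proposition
\ref{coefficient} equals $\sum_c x^{d(c)}u_N(c)/(c_1!\cdots c_N!)$. The
monomials $x^{d(c)}$ are distinct by \eqref{triangular}, and each $u_N(c)$
lies in a weight space. Now compare coefficients.
\end{proof}

The sequences $(\gamma_k)$ belonging to $E_i$ are the $\ii$-trails of
\cite{BZ} from $\lambda$ to $-\omega_i+\alpha_i$.

\subsection{Demazure modules}
Cutting the word after $k$ letters gives two subspaces of $V$:
\begin{align*}
D_k&=\CC[f_{i_k}]\cdots\CC[f_{i_1}]\,v_0
=\operatorname{span}\{u_k(c)\mid c\in\ZZ_{\ge0}^N\},\\
K_k&=\{z\in V\mid \CC[f_{i_N}]\cdots\CC[f_{i_{k+1}}]\,z\subset V'\}.
\end{align*}
Let $R_j\subset\env(\mathfrak n)$ be the enveloping algebra of the sum of the
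positive root spaces other than $\CC e_j$. This sum is normalized by
$e_j,h_j,f_j$. Hence $R_j$ is a sum of finite-dimensional
$\mathfrak{sl}_2$-modules under the adjoint action, and
$\CC[f_j]R_j=R_j\CC[f_j]$. By the Poincar\'e--Birkhoff--Witt theorem,
$\env(\mathfrak n)=R_j\CC[e_j]$. The first part of the next lemma is the
classical description of Demazure modules \cite{Dem}.

\begin{lemma}\label{demazure}
For $1\le k\le N$ we have $D_k=\env(\mathfrak n)v_k$ and
$D_{k-1}=R_{i_k}v_{k-1}$. The space $K_k$ is stable under $\mathfrak b$.
\end{lemma}

\begin{proof}
Omit the index $i_k$ from $e$, $f$ and $R$. Clearly
$D_0=\env(\mathfrak n)v_0$. If $D_{k-1}=\env(\mathfrak n)v_{k-1}$, then
\eqref{string} gives $D_{k-1}=Rv_{k-1}$ and
\[
D_k=\CC[f]Rv_{k-1}=R\,\CC[f]v_{k-1}=R\,\CC[e]v_k=\env(\mathfrak n)v_k.
\]
Next, $K_N=V'$ and $K_{k-1}=\{z\mid\CC[f]z\subset K_k\}$. Since
$\mathfrak b+\CC f$ is a Lie algebra,
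$\CC[f]\mathfrak b\subset\env(\mathfrak b)\CC[f]$. So stability under
$\mathfrak b$ passes from $K_k$ to $K_{k-1}$.
\end{proof}

\section{Proof of the criterion}\label{proofs}

\begin{lemma}\label{key}
Let $\varsigma_{\ii,i}$ be multiplicity-free. Two vectors of $E_i$ that agree
in the first $k-1$ coordinates cannot have $k$-th coordinates $1$ and $-1$.
\end{lemma}

\begin{proof}
Omit the index $i_k$ from $e,h,f,R$, and write $v=v_{k-1}$ and $K=K_k$. In
this proof, ``weight'' means eigenvalue of $h$. We use the hypothesis in the
following form:
\begin{equation}\label{star}
\text{if $z\in D_{k-1}$ has weight $q$, $r\ge0$ and $|q-r|\ge2$, then }
f^rz\in K.
\end{equation}
It is enough to check this for $z=u_{k-1}(c)\neq 0$. Take $c_k=r$ and any
$c_{k+1},\dots,c_N$. Then $d_k(c)=q-r$, so $d(c)\notin E_i\cup\{0\}$, and
$u_N(c)\in V'$ by Corollary \ref{exponents}. This proves \eqref{star}.

Suppose that two vectors as in the statement exist. By Corollary
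\ref{exponents} and \eqref{triangular}, they have the same vector
$u=u_{k-1}(c)$. If $p$ is its weight, their values of $c_k$ are $p-1$ and
$p+1$. Hence $p\ge1$ and
\[
f^{p-1}u\notin K,\qquad f^{p+1}u\notin K.
\]
Let $m$ be the weight of $v$. By Lemma \ref{demazure}, $K$ is stable under $R$
and $e$, and $u=yv$ for some $y\in R$ of weight $p-m$.

\emph{Case $p<m$.} For $0\le r\le p-1$ we have $m-r\ge2$, so $f^rv\in K$ by
\eqref{star}. Moving the factors $f$ past $y$ gives the contradiction
\[
f^{p-1}u=f^{p-1}yv\in\sum_{r=0}^{p-1}Rf^rv\subset K.
\]

\emph{Case $p\ge m$.} In a non-trivial finite-dimensional simple
$\mathfrak{sl}_2$-module, every vector of non-negative weight is in the image
of $e$. Hence $y=y_0+[e,y_1]$, where $y_0\in R$ commutes with $e,h,f$, and
$y_1\in R$ has weight $p-m-2$. The vector $z=y_1v\in D_{k-1}$ has weight
$p-2$. Since $ev=0$, we have $u=y_0v+ez$. Since $p+1>m$, we have
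$f^{p+1}y_0v=y_0f^{p+1}v=0$. Therefore
\[
f^{p+1}u=f^{p+1}ez=ef^{p+1}z+2(p+1)f^pz.
\]
Both $f^{p+1}z$ and $f^pz$ lie in $K$ by \eqref{star}. So $f^{p+1}u\in K$,
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
Let $d=d(c)\in E_i$. The definition of $d_k$ can be rewritten as
\begin{equation}\label{recursion}
\gamma_k=s_{i_k}\gamma_{k-1}+d_k\alpha_{i_k}.
\end{equation}
Apply $s_{i_1}\cdots s_{i_k}$ and sum over $k$. The sum telescopes, and since
$\gamma_N=-\omega_i+\alpha_i$ we get
\[
\sum_k d_k\beta_k=\lambda-w_0\gamma_N=-w_0\alpha_i.
\]
So the linear map $d\mapsto\sum_kd_k\beta_k$ takes the constant value
$-w_0\alpha_j$ on each $E_j$. These values are linearly independent. Hence the
$E_j$ are disjoint, and applying the map to \eqref{relation} gives the
remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $d\in E_i$ is redundant. By Proposition \ref{convex}, $d$ is an
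average, with positive weights, of a non-empty set
$S\subset E_i\setminus\{d\}$. Let $k$ be the first coordinate in which some
member of $S$ differs from $d$. Then one member of $S$ has $k$-th coordinate
greater than $d_k$, and another has $k$-th coordinate less than $d_k$. These
two coordinates must be $1$ and $-1$, contrary to Lemma \ref{key}.
\end{proof}

\begin{remark}
Let $t_k$ be the height of $\beta_k$. Then $\langle d,t\rangle=1$ for all
$d\in E$, so the cone \eqref{system} has full dimension. The inequalities in
Theorem \ref{main} therefore define distinct facets.
\end{remark}

\begin{remark}
In \cite{KS}, rule (2) of Definition \ref{defsigma} is written only in its
tropical form, which determines just the Newton polytope. This makes no
difference to the theorem. Being multiplicity-free depends only on the Newton
polytope. When it holds, the last proof shows that no $d\in\ZZ^N$ is an
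average of vectors in $E_i\setminus\{d\}$. So every lattice point of the
polytope is a vertex, and every Laurent polynomial with this Newton polytope
has exponent set $E_i$.
\end{remark}

\section{Multiplicities in cluster coordinates}\label{cluster}

\subsection{The criterion for the potential}
Let $k^+$ be the next position after $k$ that carries the letter $i_k$, or
$N+1$ if there is none. Put $x_{N+1}=1$. By \cite[Proposition 5]{KS}, the
function $W_i$ is $\varsigma_{\ii,i}$ written in the coordinates $X_k$ given
by the unitriangular substitution
\[
X_k^{-1}=x_k\,x_{k^+}\prod_{k<l<k^+}x_l^{\alpha_{i_k}(h_{i_l})}.
\]
The results of \cite{KS} in these coordinates also follow from Section
\ref{modules}.

\begin{proposition}[{\cite[Propositions 4 and 6]{KS}}]\label{potential}
The function $\varsigma_{\ii,i}$ is a polynomial in the $X_k^{-1}$. If it has
degree at most $1$ in each of them, then no element of $E_i$ is redundant.
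\end{proposition}

\begin{proof}
Let $d=d(c)\in E_i$, put $\mu_k=\gamma_k-s_{i_k}\cdots s_{i_1}\lambda$, and
let $a_k$ be the coefficient of $\alpha_{i_k}$ in $\mu_k$. We have $a_k\ge0$,
because $0\ne u_k(c)\in\env(\mathfrak n)v_k$. By \eqref{recursion},
$\mu_k=s_{i_k}\mu_{k-1}+d_k\alpha_{i_k}$, with $\mu_0=0$. Thus step $k$
changes only the coefficient of $\alpha_{i_k}$, and
\[
d_k=a_k+\sum_{l:\,l^+=k}a_l+\sum_{l:\,l<k<l^+}\alpha_{i_l}(h_{i_k})\,a_l.
\]
This says that $x^d=\prod_kX_k^{-a_k}$, which proves the first claim. For the
second we argue as in \cite{KS}. The vectors $a$ are now vertices of the unit
cube, so none is an average of others, and Proposition \ref{convex} applies.
\end{proof}

\subsection{An example}
The proof of \cite[Theorem 2]{KS} asserts that the hypotheses of Theorem
\ref{main} and Proposition \ref{potential} are equivalent. To see that they
are not, let $\mathfrak g=\mathfrak{so}_8(\CC)$, with
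\[
\alpha_1=\epsilon_1-\epsilon_2,\quad\alpha_2=\epsilon_2-\epsilon_3,\quad
\alpha_3=\epsilon_3-\epsilon_4,\quad\alpha_4=\epsilon_3+\epsilon_4,
\]
and take
\[
\ii=(3,4,1,2,3,4,2,1,2,3,4,2).
\]
Put $\tau=s_2s_3s_4s_2$. The product along $\ii$ is
$(s_3s_4)(s_1\tau s_1)\tau$. Its three factors negate the pairs
$(\epsilon_3,\epsilon_4)$, $(\epsilon_1,\epsilon_4)$ and
$(\epsilon_2,\epsilon_4)$, so it equals $-1=w_0$. As $N=12$, the word is
reduced.

All four polynomials $\varsigma_{\ii,i}$ are multiplicity-free. Indeed,
$\varsigma_{\ii,2}=x_{12}$. For $i\ne2$ the module $V$ is minuscule, so
$d_k=\frac12(\gamma_{k-1}+\gamma_k)(h_{i_k})$ has absolute value at most $1$.

For $i=1$ the module $V$ is the vector representation. The choice
$c=(0,0,0,0,0,0,0,1,1,1,1,1)$ gives the non-zero vector
$u_N(c)=f_2f_4f_3f_2f_1v_0$ of weight $-\epsilon_2=-\omega_1+\alpha_1$. The
corresponding monomial of $\varsigma_{\ii,1}$ is
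\begin{align*}
x_3&=\frac{x_3x_8}{x_4x_7}\cdot\frac{x_4x_7}{x_5x_6}\cdot
\frac{x_5x_{10}}{x_7x_9}\cdot\frac{x_6x_{11}}{x_7x_9}\cdot
\Bigl(\frac{x_7x_9}{x_8}\Bigr)^{2}\cdot\frac{x_8}{x_9x_{12}}\cdot
\frac{x_9x_{12}}{x_{10}x_{11}}\\
&=X_3^{-1}X_4^{-1}X_5^{-1}X_6^{-1}X_7^{-2}X_8^{-1}X_9^{-1}.
\end{align*}
Because of the factor $X_7^{-2}$, the cube argument does not apply to this
word. Theorem \ref{main} does apply, and shows that its system \eqref{system}
is non-redundant.

\end{document}
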